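# Ex Post Rationalization without Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent who rationalizes her past choices draws on a set of rationales. Eyster, Li, and Ridout characterize and identify this model when that set is compact and convex. We remove both assumptions. Seven axioms, stated directly on choices, characterize the model whenever the rationales do not approach the exact reverse of material preference. Identification holds with no restriction on the rationales. Convexity turns out to be one further, testable axiom. (JEL: D11, D81, D91)

## 1 Introduction

People can tell themselves more than one story about what they want. They cannot always tell themselves half of one story and half of another.

In the theory of Eyster, Li, and Ridout (2021), henceforth ELR, an agent commits to a menu $M$, learns the state, and then picks $q\in M$. Let $N\supseteq M$ contain everything she could have obtained by committing differently. She maximizes

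$$(1-\gamma)u(q)+\gamma\sup_{v\in\mathcal V}\Big[v(q)-\max_{N}v\Big].\tag{1}$$

Here $u$ is material utility and $\mathcal V\ni u$ is the set of rationales. The second term is minus her regret, measured by the most forgiving rationale.

ELR's representation and identification theorems assume that $\mathcal V$ is convex. This assumption affects behavior.

**Example 1.1.** Ann turned down two jobs to join a firm, where she must now pick a post. She can see herself as career-minded ($u$) or family-minded ($v$), and $\gamma=1/2$.

| | Forgone job 1 | Forgone job 2 | Balanced post | Demanding post |
|---|---|---|---|---|
| $u$ | 10 | 0 | 6 | 7 |
| $v$ | 0 | 10 | 6 | 0 |

Her least regret is 4 in the balanced post and 3 in the demanding post, so she takes the demanding post. If she could blend the two rationales, these regrets would fall to 0 and 1.8, and she would take the balanced post.

Convexity excludes finite sets of rationales. It also excludes a class that ELR themselves propose, utilities with constant relative risk aversion (CRRA). What does the theory predict without convexity, and can the rationales still be recovered? We give three results.

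First, we characterize (1) for sets of rationales that need not be convex, closed, or bounded. The one restriction is that the rationales do not approach the reverse of material preference, which ELR's assumptions already guarantee. Our axioms refer only to choices and to $u$. We need no elicited cardinal index, and hence no assumption that such an index exists or is Lipschitz. The central axiom says that a chosen lottery cannot be undermined from two opposite sides.

Second, we identify the model for every set of rationales. Unless behavior is classical, choices determine the rationales up to scale, closure, and redundant multiples. In particular, they distinguish a set of rationales from its convex hull.

Third, we show that convexity is equivalent to one additional axiom, which CRRA rationalizers violate.

The restriction in the first result cannot simply be deleted. We give a choice rule that satisfies the remaining axioms and has no representation at all.

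Section 2 discusses related work and Section 3 states the model. Section 4 gives the results, and Section 5 describes their limits. The theorems are proved in the appendices.

## 2 Literature review

The closest work is Section 6 of ELR, and we know of no later extension of its two theorems. We take from it the model, the domain, the Linearity axiom, and the normalization of $\gamma$. The theory itself builds on Eyster (2002).

ELR measure total utility by finding a regret-free lottery to which the agent is indifferent. They then use the minimax theorem to reduce every problem to comparisons with a single forgone lottery. That reduction requires convexity. We keep the idea of measuring against a lottery of known value, but use a different yardstick, and it appears only in the proof.

Ridout (2020) studies an agent who may choose only what some justifiable preference ranks first. The expected-utility version of that model has a compact convex set of justifications, and uses a dominance axiom to exclude the reverse of the true preference. Our Dominance axiom adapts that device. Cherepanov, Feddersen, and Sandroni (2013) study rationales as constraints on one-shot choice.

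Hayashi (2008) and Stoye (2011) axiomatize regret-based choice correspondences. Their agents guard against the worst case, whereas a rationalizer selects the best case. Our use of support functions follows Dekel, Lipman, and Rustichini (2001), and our continuity axiom follows Herstein and Milnor (1953). Lemma A.4 adapts the maximal-convex-set proof of the Kakutani–Stone separation theorem.

## 3 Statement of theory

Let $Z$ be a finite set of outcomes, and fix the state. A **problem** is a pair of nonempty finite sets $M\subseteq N\subset\Delta(Z)$. We observe a nonempty choice set $c(M\mid N)\subseteq M$ for every problem.

A **change** is an element of $E=\{x\in\mathbb R^Z:\sum_z x_z=0\}$. Utility functions on $Z$ extend linearly. We identify those that differ by a constant, so they are linear functionals on $E$. A change is **neutral** if it belongs to $K=\{x\in E:u(x)=0\}$.

**Definition 3.1.** A **rationalization model** $(\gamma,u,\mathcal V)$ consists of $\gamma\in[0,1)$, a nonconstant utility $u$, and any set of utilities $\mathcal V$ containing $u$. It **represents** $c$ if $c(M\mid N)$ is always the set of maximizers of (1) over $M$. We call $c$ **classical** if $c(M\mid N)=\arg\max_M u$ for every problem.

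**Definition 3.2.** $\mathcal V$ is **contrarian** if $-u$ is a limit of positive multiples of members of $\mathcal V$.

A compact set without constant utilities is contrarian only if it contains a negative multiple of $u$. If it is also convex, as in ELR, this is impossible.

Write $\lambda=\gamma/(1-\gamma)$ and $h_A(w)=\sup_A w$. Define the **effective rationales** and the regret function by

$$\mathcal W=\operatorname{cl}\{t\lambda v:t\ge1,\ v\in\mathcal V\},\qquad R(A)=\inf_{w\in\mathcal W}h_A(w).$$

Dividing (1) by $1-\gamma$, the agent maximizes

$$U_N(q)=u(q)-R(N-q).\tag{2}$$

## 4 Representation and identification

### 4.1 Axioms

Fix a nonconstant $u$. Each axiom applies whenever the sets given to $c$ form a problem.

**Axiom 4.1 (Weak Axiom).** If $q\in c(M\mid N)\cap M'$ and $c(M'\mid N)$ meets $\operatorname{co}M$, then $q\in c(M'\mid N)$.

This is the weak axiom of revealed preference for fixed $N$, with mixtures of available lotteries counted as available.

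**Axiom 4.2 (Linearity).** For every lottery $p$ and $\tau\in(0,1)$,
$$c\big(\tau M+(1-\tau)p\mid\tau N+(1-\tau)p\big)=\tau c(M\mid N)+(1-\tau)p.$$

**Axiom 4.3 (Continuity).** Let $q,r\in N$ and $q',r'\in N'$. Let $q_\tau,r_\tau,N_\tau$ be the mixtures that put weight $\tau$ on the primed objects. Then $\{\tau\in[0,1]:q_\tau\in c(\{q_\tau,r_\tau\}\mid N_\tau)\}$ is closed.

**Axiom 4.4 (Bounded Sacrifice).** There is $\gamma_0\in[0,1)$ such that $q\in c(M\mid N)$ implies
$$\max_M u-u(q)\le\gamma_0\big(\max_N u-u(q)\big).$$

The second decision accounts for at most a fixed share of the agent's material shortfall.

**Axiom 4.5 (Dominance).** There is a nonempty finite set $I$ of changes, each with $u(x)=1$, such that $c(M\mid N\cup\{y\})=c(M\mid N)$ whenever $y+tI\subseteq\operatorname{co}N$ for some $t\ge0$.

Think of $I$ as a list of material improvements, at least one of which each rationale accepts. A single change from less money to more will usually do. The case $t=0$ says that forgone mixtures are irrelevant.

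**Axiom 4.6 (Free Option).** Let $x$ be neutral, and let $N\cup\{q+x\}\subseteq N'\subseteq\operatorname{co}N+[0,x]$. If $q\in c(M\mid N)$, then $c(M\cup\{q+x\}\mid N')$ contains $q$ or $q+x$.

If the rationale for $q$ dislikes $x$, the new alternatives cause no regret. If it likes $x$, the agent can apply $x$ to $q$ at no material cost.

For the last axiom, call finite sets $Y$ and $Y'$ **opposite** around $N$ if every segment joining a point of $Y$ to a point of $Y'$ meets $\operatorname{co}N$. Say that $Y$ **undermines** $q\in N$ if
$$q\in c(M\mid N_1)\setminus c(M\mid N_2)\quad\text{for some }N\subseteq N_1\subseteq N_2\subseteq N\cup Y\text{ and }M\subseteq N_1.$$

**Axiom 4.7 (One-Sidedness).** If $Y$ and $Y'$ are opposite around $N$, they do not both undermine the same $q\in N$.

No utility can find something better than all of $N$ in each of two opposite sets. The agent defends $q$ with a single rationale, so one of the sets leaves her defense intact.

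### 4.2 Representation result

**Theorem 4.8.** *The following are equivalent:*

1. *$c$ satisfies Axioms 4.1–4.7.*
2. *$c$ is represented by a model $(\gamma,u,\mathcal V)$ in which $\mathcal V$ is not contrarian.*

The proof is in Appendix A.

The difficulty is that choices compare lotteries only within one set $N$, while (2) uses one scale for all $N$. We build a scale from the materially best lottery that $q$ can beat as forgone alternatives are added. Free Option makes this scale agree with choice, and One-Sidedness makes it an envelope of linear functions. The remaining work shows that all rationales carry the same weight $\gamma$.

### 4.3 Identification result

By (2), choices can reveal no more than $u$ and $\mathcal W$, up to a common scale. They reveal exactly that much.

Call a model **canonical** if $\lambda u$ is the smallest positive multiple of $u$ in $\mathcal W$. If $c$ is not classical, then $0\notin\mathcal W$. Any representation can then be made canonical by lowering $\lambda$ and taking $\mathcal V=\mathcal W/\lambda$.

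**Theorem 4.9.** *Suppose that $c$ is not classical and is represented by $(\gamma,u,\mathcal V)$, where $\mathcal V$ may be contrarian.*

1. *A model $(\gamma',u',\mathcal V')$ represents $c$ if and only if $u'=\kappa u$ and $\mathcal W'=\kappa\mathcal W$ for some $\kappa>0$.*
2. *All canonical representations have the same $\gamma$. If $\mathcal V$ is not contrarian, this $\gamma$ is the smallest constant $\gamma_0$ for which Bounded Sacrifice holds.*

The proof is in Appendix B.

For compact $\mathcal V$, the points of $\mathcal W/\lambda$ nearest the origin on each ray are ELR's non-redundant rationales. So Theorem 4.9 contains their identification theorem. It also rules out non-convex rivals to a convex model, except those with the same effective rationales.

### 4.4 The content of convexity

**Axiom 4.10 (No Synergy).** Suppose $\operatorname{co}N_1\cup\operatorname{co}N_2$ is convex and $q\in c(M_1\mid N_1)\cap c(M_2\mid N_2)$. Then $q\in c(M_i\mid N_1\cup N_2)$ for some $i$.

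**Theorem 4.11.** *Suppose $c$ satisfies Axioms 4.1–4.7. Then $c$ has a representation with convex $\mathcal V$ if and only if it satisfies No Synergy.*

The proof is in Appendix C.

To illustrate, let the prizes be $1,2,4,8$ and let $\gamma>0$. Let $\mathcal V$ consist of two or more CRRA utilities, normalized by $v(1)=0$ and $v(8)=1$. Every member of $\mathcal W$ has successive utility increments satisfying $d_2^2=d_1d_3$. By Cauchy–Schwarz, a proper mixture of two distinct members of $\mathcal V$ has $d_2^2<d_1d_3$. Hence $\mathcal W$ is not convex.

Behavior is not classical, by Lemma B.2. So Theorem 4.9 implies that no convex model represents this agent. She satisfies Axioms 4.1–4.7, but violates No Synergy and lies outside ELR's characterization.

## 5 Extensions

Can Theorem 4.8 be extended to contrarian rationales by keeping only the case $t=0$ of Dominance? It cannot.

**Proposition 5.1.** *Some choice correspondence satisfies Axioms 4.1–4.4, 4.6, 4.7, and the case $t=0$ of Dominance, but is not represented by any rationalization model.*

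*Proof.* Let $t_N(q)=(u(q)-\min_Nu)/(\max_Nu-\min_Nu)$, with $t_N=0$ if $u$ is constant on $N$. Let $c$ maximize $\varphi(t_N(q))$, where $\varphi(t)=\max\{2t-1,-t^2\}$. This function decreases up to $t_0=\sqrt2-1$ and increases afterwards.

The Weak Axiom holds because $\varphi$ is quasiconvex. Linearity, Continuity, Free Option, and irrelevance of mixtures are immediate. If $t<t'$ and $\varphi(t)\ge\varphi(t')$, then $t'\le1/2$. So Bounded Sacrifice holds with $\gamma_0=1/2$.

For One-Sidedness, suppose $t_N(q)\ge t_0$. One of two opposite sets does not raise $\max u$. Additions from that set weakly raise the position $t$ of every existing lottery. Take a lottery that $q$ weakly beat before such an addition. Afterwards it either lies below $q$ on the increasing branch, or lies on the decreasing branch with a weakly lower score than before. In both cases $q$ still weakly beats it. If $t_N(q)\le t_0$, argue symmetrically with a set that does not lower $\min u$.

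Suppose a model represents $c$. Its material utility is $u$ up to scale, and $c$ is not classical. Materially indifferent lotteries always tie, so Lemma B.2 gives $\mathcal W\subseteq\mathbb Ru$. The ranking is therefore given by the maximum of at most two affine functions of $t$. Under $c$, scores fall strictly near $0$, and each small $t$ ties with $(1-t^2)/2$. Two affine functions cannot produce this nonlinear pairing. ∎

Thus contrarian rationales call for a further axiom, which we do not supply. Theorem 4.9 shows that they are nonetheless identified.

## 6 Conclusion

The theory of *ex post* rationalization does not need convexity for its behavioral foundations. Its distinctive prediction is that each choice is defended from one side. Whether people can also blend their rationales is an empirical question, and choice data can answer it.

## A Proof of Theorem 4.8

Throughout the appendices, $e$ is a fixed change with $u(e)=1$. We fix a cube $O$ centered at $0$ in $E$, and a cube $B$ centered at $0$ in $K$.

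### A.1 Necessity

We have $U_N(q)=\sup_{w\in\mathcal W}[u(q)-h_{N-q}(w)]$. Enlarging $N$ weakly lowers $U_N(r)$ for every $r$.

**Weak Axiom and Linearity.** The function $U_N$ is convex. Mixing a whole problem with $p$ transforms it by a positive affine map.

**Continuity.** $U_{N_\tau}(q_\tau)$ is a finite supremum of affine functions of $\tau$. It is convex and lower semicontinuous on $[0,1]$, hence continuous.

**Bounded Sacrifice.** If $q\in c(M\mid N)$ and $r\in M$, then
$$u(q)\ge U_N(q)\ge U_N(r)\ge u(r)-\lambda\big(\max_Nu-u(r)\big).$$
This rearranges to the axiom with $\gamma_0=\gamma$.

**Dominance.** For some $n$, every $v\in\mathcal V$ satisfies $v(e)+nh_B(v)\ge0$. Otherwise the violators, scaled so that $v(e)=-1$, would converge to $-u$. Let $I$ be the vertex set of $e+nB$. If $y+tI\subseteq\operatorname{co}N$, then $v(y)\le\max_Nv$ for all $v\in\mathcal V$.

**Free Option.** The supremum defining $U_N(q)$ equals the supremum over $\{w(x)\le0\}$ or over $\{w(x)\ge0\}$. In the first case $U_{N'}(q)\ge U_N(q)$. In the second, $U_{N'}(q+x)\ge U_N(q)$.

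**One-Sidedness.** Every $w$ satisfies $h_Y(w)\le h_N(w)$ or $h_{Y'}(w)\le h_N(w)$. The supremum defining $U_N(q)$ equals the supremum over one of these two classes, say the first. Then additions from $Y$ leave the utility of $q$ unchanged, so $Y$ does not undermine $q$.

### A.2 Sufficiency

#### Passing to polytopes

Put the origin at the uniform lottery, so that $\Delta(Z)$ is a neighborhood of $0$ in $E$. Suppose $N$ and $\sigma N+x$ both lie in $\Delta(Z)$, with $\sigma>0$. For small $\epsilon$, contracting $\sigma N+x$ toward $0$ by the factor $\epsilon/\sigma$ gives the same set as contracting $N$ by the factor $\epsilon$ toward the lottery $\epsilon x/(\sigma(1-\epsilon))$.

By Linearity, $c$ therefore commutes with translations and positive dilations. It extends uniquely to finite subsets of $E$ with this property, and the extension satisfies all the axioms.

By the Weak Axiom and the case $t=0$ of Dominance, $c(\cdot\mid N)$ maximizes a complete preorder $\succsim_P$ on the polytope $P=\operatorname{co}N$ that depends only on $P$. The axioms give the following.

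**(P1)** If $r\in[q,q']\subseteq P$, then $q\succsim_Pr$ or $q'\succsim_Pr$.

**(P2)** Call $y$ *dominated* by $P$ if $y+tI\subseteq P$ for some $t\ge0$. Adding dominated points does not alter the ranking on $P$. If $\max_{P'}u\le\max_Pu$, then $P+nB$ dominates every point of the polytope $P'$ for large $n$. To see this, take $t=\max_Pu-u(y)$.

**(P3)** Let $x\in K$, $P\subseteq P'\subseteq P+[0,x]$, and $q+x\in P'$. If $q\succsim_Pr$, then $q\succsim_{P'}r$ or $q+x\succsim_{P'}r$.

**(P4)** Call polytopes $Q,Q'\supseteq P$ *opposite* around $P$ if $\min\{h_Q,h_{Q'}\}=h_P$. By separation, this is equivalent to the segment condition of Section 4.1. For each $q\in P$, one of the two, say $Q$, has this property: whenever $P\subseteq P_1\subseteq P_2\subseteq Q$, the relation $q\succsim_{P_1}r$ implies $q\succsim_{P_2}r$.

#### A common scale

An **exposure** is a polytope $A\ni0$. It is **interior** if $0\in\operatorname{int}A$, and its **height** is $\alpha(A)=h_A(u)$. Define

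$$F(A)=\alpha(A)-\sup\{u(p):A'\supseteq A,\ \alpha(A')=\alpha(A),\ 0\succsim_{A'}p\},$$

where $A'$ ranges over polytopes. Then $F$ is positively homogeneous, and Bounded Sacrifice gives

$$(1-\gamma_0)\alpha(A)\le F(A)\le\alpha(A).\tag{3}$$

Among exposures of equal height, $F$ is nondecreasing under inclusion. By (P2), adding dominated points does not change $F$.

**Lemma A.1.** *If $q\succsim_Pr$, then $F(P-q)\le F(P-r)$.*

*Proof.* Suppose $r\succsim_{P'}p$, where $P'\supseteq P$ has the same maximum of $u$. Choose $x_1,\dots,x_k\in K$ so that, with $S_j=\sum_{i\le j}[0,x_i]$, the set $P+S_k$ dominates $P'$.

Apply (P3) successively to the polytopes $Q_j=\operatorname{co}(P'\cup(P+S_j))$. We obtain $r+b\succsim_{Q_k}p$, where $b$ is a sum of some of the $x_i$.

By translation, $q+b\succsim_{P+b}r+b$. The set $P+S_k$ is obtained from $P+b$ by adding segments $[0,\pm x_i]$. So (P3) gives $b'\in S_k$ with $q+b'\succsim_{P+S_k}r+b$. By (P2), this also holds in $Q_k$.

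Hence $q\succsim_{Q_k-b'}p-b'$. The polytope $Q_k-b'$ contains $P$ and has the same maximum of $u$, and $u(p-b')=u(p)$. Take the supremum over $(P',p)$. ∎

**Lemma A.2.**

1. *If $A_1,A_2$ are opposite around $A$ and all three have the same height, then $F(A)=\min\{F(A_1),F(A_2)\}$.*
2. *The supremum of $F$ over exposures of height $\alpha>0$ is $\alpha$.*

*Proof.* For part 1, let $A'\supseteq A$ have the same height, with $0\succsim_{A'}p$. The polytopes $\operatorname{co}(A'\cup A_i)$ are opposite around $A'$. By (P4), $0\succsim p$ in one of them. Thus $\min_iF(A_i)\le F(A)$, and monotonicity gives the reverse inequality.

For part 2, let $\sigma=\sup F(A)/\alpha(A)\le1$. With $A',p$ as above, Lemma A.1 gives
$$F(A)\le F(A')\le F(A'-p)\le\sigma(\alpha(A)-u(p)).$$
Hence $F(A)\le\sigma F(A)$. Since $F(A)>0$ by (3), $\sigma=1$. ∎

For a convex set $C\ni0$ on which $u$ attains a maximum, let $F(C)$ be the supremum of $F$ over exposures in $C$ of the same height as $C$.

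**Lemma A.3.** *Let $C$ be a convex cone whose apex $o\in C$ maximizes $u$ on $C$. Then $q\mapsto F(C-q)$ is concave on $C\cap\{u<u(o)\}$.*

*Proof.* By (P1) and Lemma A.1, $q\mapsto F(P-q)$ is quasiconcave on each polytope $P$. Quasiconcavity passes to the increasing limit over polytopes with $o\in P\subseteq C$. The limit is positive and is homogeneous of degree one in $q-o$. A positive, homogeneous, quasiconcave function is concave. ∎

For $\theta\notin\mathbb Ru$ and $\rho,\alpha>0$, define
$$f_\theta(\rho,\alpha)=F(\{\theta\le\rho,\ u\le\alpha\}).$$
Lemma A.3, applied to $\{\theta\le0,u\le0\}$, shows that $f_\theta$ is concave and hence continuous. It is also homogeneous, and nondecreasing in $\rho$.

**Lemma A.4.** *Let $A_0$ be interior, with height $\alpha$ and $F(A_0)<\alpha$. Then there is $\theta\notin\mathbb Ru$ with $\max_I\theta\ge0$ and $f_\theta(h_{A_0}(\theta),\alpha)=F(A_0)$.*

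*Proof.* Consider convex sets $C$ with $A_0\subseteq C\subseteq\{u\le\alpha\}$ and $F(C)=F(A_0)$. By Zorn's lemma there is a maximal one; call it $C$. For $x\in E$, put $C^\pm=(C\pm\mathbb R_+x)\cap\{u\le\alpha\}$.

We claim that $C^+=C$ or $C^-=C$. Otherwise there are polytopes $A_0\subseteq A^\pm\subseteq C^\pm$ with $F(A^\pm)>F(A_0)$. Choose a polytope $A_0\subseteq A\subseteq C$ with $A^\pm\subseteq A\pm\mathbb R_+x$. The polytopes $\operatorname{co}(A\cup A^\pm)$ are opposite around $A$, which contradicts Lemma A.2(1).

Suppose first that $C\supseteq\{u<\alpha\}$. By the claim, $K$ has a basis of vectors $x_i$ with $C+\mathbb R_+x_i=C$. Let $z$ maximize $u$ on $A_0$. Then
$$C'=\{u<\alpha\}\cup\big(z+\operatorname{cone}\{x_i\}\big)\subseteq C$$
is a convex cone with apex $z$. The function $q\mapsto F(C'-q)$ is concave and bounded on $K$, so it is constant there. Every exposure of height $\alpha$ lies in $C'-q$ for some $q\in K$. So all such exposures have $F\le F(A_0)<\alpha$, contradicting Lemma A.2(2).

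Hence $C$ has a boundary point $y_1$ with $u(y_1)<\alpha$. Let $\theta\ne0$ support $C$ at $y_1$, and let $\rho=\theta(y_1)$. If $\theta(x)<0$, then $C^-$ contains points with $\theta>\rho$, so $C^+=C$. It follows that
$$\{\theta<\rho,\ u\le\alpha\}\subseteq C\subseteq\{\theta\le\rho\}.$$

If $\max_I\theta<0$, some point $y$ near $y_1$ with $\theta(y)>\rho$ is dominated by a polytope in $C$. It could be added to $C$, contrary to maximality. So $\max_I\theta\ge0$, and $\theta$ is not a negative multiple of $u$. It is not a positive multiple either, because $u(y_1)<\alpha$.

Finally, $f_\theta(\rho',\alpha)\le F(A_0)$ for $\rho'<\rho$. Also $f_\theta(h_{A_0}(\theta),\alpha)\ge F(A_0)$ and $h_{A_0}(\theta)\le\rho$. Continuity and monotonicity complete the proof. ∎

Call $(\beta,w)$, with $\beta\ge0$, a **support** if
$$F(A)\le\beta\alpha(A)+h_A(w)\quad\text{for every exposure }A.$$

Every interior $A_0$ has a support that is tight at $A_0$. If $F(A_0)=\alpha(A_0)$, take $(1,0)$. Otherwise take $(\beta,\ell\theta)$, where $(\ell,\beta)$ is a supergradient of $f_\theta$ at the point given by Lemma A.4. In the second case $\beta<1$, so $\ell>0$ by Lemma A.2(2).

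Consequently, on interior exposures, $F$ is concave under Minkowski mixtures and monotone under *all* inclusions. Monotonicity and homogeneity imply that it is Hausdorff continuous there.

#### A common weight

Define $\gamma\in[0,\gamma_0]$ by
$$1-\gamma=\inf\{F(A)/\alpha(A):A\text{ interior}\}.$$

In the next two lemmas, $A_0,\alpha,\theta$ are as in Lemma A.4. Write
$$\rho=h_{A_0}(\theta),\qquad F_0=F(A_0),\qquad f=f_\theta,\qquad C=\{\theta\le\rho,\ u\le\alpha\}.$$
Both lemmas assume:

$$\text{every maximizer of }\theta\text{ on }A_0\text{ has }u<\alpha.\tag{4}$$

**Lemma A.5.** *There is a polytope $A_0\subseteq A\subseteq C$ with the following property. For finite sets $Y_1\subseteq Y_2\subset\{\theta<\rho\}$ and $A_i=\operatorname{co}(A\cup Y_i)$, the relation $0\succsim_{A_1}p$ implies $0\succsim_{A_2}p$.*

*Proof.* We construct a set that undermines $0$ and is opposite to $Y_2$.

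The function $\delta\mapsto F(A_0+\delta B)$ is concave. It tends to $\alpha$ by (P2) and Lemma A.2(2). So there is $k>0$ with $F(A_0+\delta B)\ge F_0+k\delta$ for all small $\delta$. Put $T=4F_0/k$.

Choose $t_0<t_1<\alpha$ with $\alpha-t_1<F_0$ and $(1-\gamma_0)(\alpha-t_0)>2F_0$. Choose $x\in K$ so that the segment $J=x+[t_0,t_1]e$ satisfies $J+TB\subset\{\theta<\rho\}$. Let $A=C\cap nO$, where the interior of $nO$ contains $A_0$ and $J+TB$. Then $F(A)=F_0$.

Fix a small $\delta>0$, and let $Q=\operatorname{co}(A\cup(A_0+\delta B))$. By (3) and continuity, some $p\in J$ has $F(A-p)=F_0+\eta$ with $0<\eta<\min\{F_0,k\delta/2\}$. Lemma A.1 gives $0\succ_Ap$.

Let $(\beta,w)$ be a support that is tight at $A-p$. Since $p+TB\subseteq A$, we have $Th_B(w)\le2F_0$, that is, $h_B(w)\le k/2$. Since $Q\subseteq A+\delta B$,
$$F(Q-p)\le F_0+\eta+k\delta/2<F_0+k\delta\le F(Q).$$
Hence $p\succ_Q0$.

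By (P4), it remains to show that $A_0+\delta B$ and $Y_2$ are opposite around $A$ for small $\delta$. If not, there are $y\in Y_2$, $\delta_m\to0$, and $z_m\in A_0+\delta_mB$ such that $[z_m,y]$ misses $A$. We may assume $z_m\to z\in A_0$.

If $\theta(z)<\rho$, then $z_m\in A$ for large $m$, a contradiction. If $\theta(z)=\rho$, then $u(z)<\alpha$ by (4). So $z+s(y-z)\in\operatorname{int}A$ for some small $s>0$. Then $[z_m,y]$ meets $A$ for large $m$, again a contradiction. ∎

**Lemma A.6.** *For some $\ell\ge0$, the pair $(1-\gamma,\ell\theta)$ is a support that is tight at $A_0$.*

*Proof.* Let $A$ be as in Lemma A.5. For $\alpha'>\alpha$, continuity of $f$ gives

$$f(\rho,\alpha')=\sup_YF(\operatorname{co}(A\cup Y)),\tag{5}$$

where $Y$ ranges over finite subsets of $\{\theta<\rho\}$ with $\max_Yu=\alpha'$. Let $g=\lim_{t\to\infty}f(1,t)/t$, which exists by concavity. We have $g\ge1-\gamma$.

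*Step 1: $g=1-\gamma$.* Since $F_0<\alpha$, we have $\gamma>0$. By the definition of $\gamma$, there are supports $(\beta,w)$ with $w\notin\mathbb Ru$ and $\beta<1$ such that $\beta$ is at most $1-\gamma$ plus an arbitrarily small amount. It suffices to show $g\le\beta$ for each of them. Neither $\theta$ nor $w$ vanishes on $K$, so one of two cases applies.

*Case 1: some $x\in K$ has $\theta(x)<0<w(x)$.* Fix $t$ with $(1-\gamma_0)(\alpha-t)>F_0$. Given $\alpha'$ and $Y$ as in (5), take $p=te+sx$, with $s$ so large that $\theta(p)<\rho$ and $w(p)\ge h_{A\cup Y}(w)$.

In $A_1=\operatorname{co}(A\cup\{p\})\subseteq C$, we have $F(A_1)=F_0<F(A_1-p)$. So $0\succ_{A_1}p$. By Lemma A.5, $0\succsim_{A_2}p$ for $A_2=\operatorname{co}(A_1\cup Y)$. Therefore
$$F(\operatorname{co}(A\cup Y))\le F(A_2)\le F(A_2-p)\le\beta(\alpha'-t).$$
The number $t$ does not depend on $\alpha'$ or $Y$. So (5) gives $g\le\beta$.

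*Case 2: some $x\in K$ has $\theta(x)<0$ and $w(x)<0$.* Fix $\beta'\in(\beta,1)$. By Lemma A.2(2), some exposure $D$ of height $1$ has $\beta'F(D)>\beta$.

Given $\alpha'>\alpha$, take $p=(1-\beta')\alpha'e+sx$, with $s$ so large that $p+\beta'\alpha'D\subset\{\theta<\rho,\ w\le0\}$. The polytope $A_1=\operatorname{co}(A\cup(p+\beta'\alpha'D))$ has height $\alpha'$, and
$$F(A_1)\le\beta\alpha'+h_A(w),\qquad F(A_1-p)\ge\beta'\alpha'F(D).$$
Thus $0\succ_{A_1}p$ when $\alpha'$ is large. For any $Y$ as in (5), Lemma A.5 then gives $0\succsim_{A_2}p$, where $A_2=\operatorname{co}(A_1\cup Y)$. So
$$F(\operatorname{co}(A\cup Y))\le F(A_2)\le F(A_2-p)\le\beta'\alpha'.$$
Hence $g\le\beta'$. Let $\beta'\downarrow\beta$.

*Step 2: $f(\rho,\cdot)$ is affine on $[\alpha,\infty)$.* Take $p\in\operatorname{int}C$, and write $\rho_p=\rho-\theta(p)$ and $\alpha_p=\alpha-u(p)$. Suppose $(1-\gamma)\alpha_p>F_0$.

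Let $A_1$ be the hull of $A$ and a small cube around $p$ inside $\operatorname{int}C$. Then $F(A_1)=F_0<F(A_1-p)$, so $0\succ_{A_1}p$. Lemma A.5, Lemma A.1, and (5) give
$$f(\rho,\alpha')\le f(\rho_p,\alpha_p+\alpha'-\alpha)\quad\text{for all }\alpha'>\alpha.$$

Since $\theta\notin\mathbb Ru$, we can let $\rho_p\downarrow0$ and then $\alpha_p\downarrow F_0/(1-\gamma)$. By homogeneity and Step 1,

$$f(\rho,\alpha')\le F_0+(1-\gamma)(\alpha'-\alpha).\tag{6}$$

The concave function $f(\rho,\cdot)$ has asymptotic slope $1-\gamma$, so (6) is an equality for $\alpha'\ge\alpha$. Concavity then extends the inequality to all $\alpha'>0$.

Put $\ell=(F_0-(1-\gamma)\alpha)/\rho\ge0$. Homogeneity gives $f(\rho',\alpha')\le(1-\gamma)\alpha'+\ell\rho'$ for all $\rho',\alpha'>0$, with equality at $(\rho,\alpha)$. This is the required support. ∎

#### The representation

Let $\lambda=\gamma/(1-\gamma)$. Define
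$$W=\big\{w:\ \max_Iw\ge0\text{ and }(1-\gamma,(1-\gamma)w)\text{ is a support}\big\}.$$
By (3), $\lambda u\in W$. For the rest of this appendix, $R(A)=\inf_Wh_A$ and $U_P(q)=u(q)-R(P-q)$.

**Lemma A.7.** *For every interior $A$, $F(A)=(1-\gamma)(\alpha(A)+R(A))$.*

*Proof.* The inequality $\le$ holds by definition. Equality holds if $F(A)=\alpha(A)$, because $\lambda u\in W$. By Lemma A.6, it also holds whenever the functional from Lemma A.4 satisfies (4).

Both sides are continuous on interior exposures. Slicing a little off the top of $A$ creates a facet on which $u$ is maximal. So it suffices to treat $A$ with such a facet and with $F(A)<\alpha(A)$.

Let $z$ lie in the relative interior of that facet, and put $A_n=\operatorname{co}(A\cup\{z+e/n\})$. For large $n$, Lemma A.4 provides $\theta_n$ for $A_n$. We show that (4) holds for all large $n$, which proves the lemma by continuity.

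Suppose instead that $z+e/n$ maximizes $\theta_n$ on $A_n$ along a subsequence. Then $\theta_n(y-z)\le\theta_n(e)/n$ for all $y$ in the facet. As $\theta_n\notin\mathbb Ru$, this forces $\theta_n(e)>0$. After scaling so that $\theta_n(e)=1$, it also forces $\theta_n\to u$.

Any interior $D$ with $\alpha(D)<\alpha(A)$ then lies in $\{\theta_n\le h_{A_n}(\theta_n),\ u\le\alpha(A_n)\}$ for large $n$. Thus $F(D)\le F(A_n)\to F(A)$. By Lemma A.2(2), the supremum of $F(D)$ over such $D$ is $\alpha(A)>F(A)$, a contradiction. ∎

Lemmas A.1 and A.7 give

$$q,r\in\operatorname{int}P\text{ and }q\succsim_Pr\quad\Longrightarrow\quad U_P(q)\ge U_P(r).\tag{7}$$

It remains to handle ties and boundary points. Interchanging two infima shows that $U_{P+\delta O}(q)\to U_P(q)$ as $\delta\downarrow0$.

**If $q\succ_Pr$, then $U_P(q)>U_P(r)$.** The finitely many sets $\{w\in W:w(x)\ge0\}$, $x\in I$, cover $W$. Choose $x\in I$ whose set yields the infimum $R(P-r)$. Let $P'=P+[0,\epsilon x]$.

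By Continuity, $q\succ_{P'}r+\epsilon x$ for small $\epsilon$. Fix such an $\epsilon$. By Continuity again, the same strict ranking holds in $P'+\delta O$ for small $\delta$. Apply (7) and let $\delta\downarrow0$ to obtain
$$U_P(q)\ge U_{P'}(q)\ge U_{P'}(r+\epsilon x)\ge U_P(r)+\epsilon.$$

**If $q\succsim_Pr$, then $U_P(q)\ge U_P(r)$.** Suppose first that $P$ has nonempty interior and $U_P(q)<U_P(r)$. The function $U_P$ is continuous along segments, as in Section A.1. So there are interior points $p,p'$ with
$$U_P(q)<U_P(p)<U_P(p')<U_P(r).$$
The previous implication gives $p\succsim_Pq\succsim_Pr\succsim_Pp'$, contradicting (7).

For general $P$, the polytopes $P+[0,x]$ and $P+[-x,0]$ are opposite around $P$. Apply (P4) successively along a basis of short vectors. For each $\delta>0$ we obtain a polytope $P\subseteq P_\delta\subseteq P+\delta O$ with nonempty interior in which $q\succsim r$. Then $U_{P_\delta}(q)\ge U_{P_\delta}(r)$. Let $\delta\downarrow0$.

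Thus $U_P$ represents $\succsim_P$. If $\gamma>0$, take $\mathcal V=W/\lambda$. This set contains $u$, and it is not contrarian because $\max_Iv\ge0$ on it. If $\gamma=0$, then $0\in W$ and $c$ is classical, so take $\mathcal V=\{u\}$. ∎

## B Proof of Theorem 4.9

By Linearity we may work in $E$. Formula (2) defines $R(C)$ and $U_C$ for closed convex sets as well. A **truncation** of a polyhedron $C$ is a set $C\cap nO$.

**Lemma B.1.** *If $0\in\operatorname{int}C$, the infimum $R(C)$ is attained when finite. If closed convex sets $C_n$, with $0\in\operatorname{int}C_1$, increase to a dense subset of $C$, then $R(C_n)\uparrow R(C)$.*

*Proof.* The sets $\{w\in\mathcal W:h_C(w)\le t\}$ are compact, which gives attainment. If $\sup_nR(C_n)=t<\infty$, the sets $\{w\in\mathcal W:h_{C_n}(w)\le t\}$ are nonempty, compact, and nested. A common point has $h_C(w)\le t$. ∎

In particular, a strict inequality between finite values of $U_C$ at interior points holds in all large truncations, and so is observable.

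**Lemma B.2.** *If $0\notin\mathcal W$ and $\mathcal W\not\subseteq\mathbb Ru$, then some problem strictly ranks two materially indifferent lotteries.*

*Proof.* Take $w\in\mathcal W\setminus\mathbb Ru$, and $p\in K$ with $w(p)=1$. In a truncation of $\{w\le1\}$ that contains $p$, we have $U(p)=0>U(0)$. ∎

**Part 1.** The "if" direction follows from (2). Conversely, $c(M\mid M)=\arg\max_Mu$ in every model, so $u'=\kappa u$ for some $\kappa>0$. Rescale so that $u'=u$, and make both models canonical. This does not change $\mathcal W$ or $\mathcal W'$, and neither contains $0$.

*Rationales off the line $\mathbb Ru$.* Fix $\theta\notin\mathbb Ru$ and $\alpha>0$, and let $C=\{\theta\le1,\ u\le\alpha\}$. Choose $x\in K$ with $\theta(x)<0$. For $t<\alpha$, Lemma B.1 gives
$$\lim_{s\to\infty}U_C(te+sx)=t-\lambda(\alpha-t).$$

This limit crosses $U_C(0)=-R(C)$ at $t=\gamma\alpha-(1-\gamma)R(C)<\alpha$. Choices determine the crossing point, so

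$$\gamma\alpha-(1-\gamma)R(C)=\gamma'\alpha-(1-\gamma')R'(C).\tag{8}$$

Suppose some $\theta\in\mathcal W$ lies outside $\mathbb Ru$. For this $\theta$ we have $R(C)\le1$, and letting $\alpha\to\infty$ in (8) gives $\gamma\le\gamma'$. Moreover (8) is positive for large $\alpha$, so $R'(C)<\lambda'\alpha$. Hence $\mathcal W'$ also has a member outside $\mathbb Ru$. By symmetry, $\gamma=\gamma'$.

Now (8) gives $R(C)=R'(C)$ for every $\theta\notin\mathbb Ru$ and every $\alpha$. As $\alpha\to\infty$,
$$R(C)\to R(\{\theta\le1\})=\inf\{r>0:r\theta\in\mathcal W\}.$$
So $\mathcal W$ and $\mathcal W'$ agree except possibly on negative multiples of $u$.

*Negative multiples of $u$.* Let $\mu=\inf\{r>0:-ru\in\mathcal W\}\in(0,\infty]$, and define $\mu'$ likewise. On the slab $\{0\le u\le1\}$, an interior point with material utility $t$ has total utility
$$\varphi_\mu(t)=\max\{(1+\lambda)t-\lambda,\ (1-\mu)t\},$$
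where the second term is omitted if $\mu=\infty$.

If neither model has a rationale outside $\mathbb Ru$, this formula is exact on every polytope whose material range is $[0,1]$. Non-classical choice then requires $1\le\mu,\mu'<\infty$. In that case $\gamma=\max\{t:\varphi_\mu(t)\le\varphi_\mu(0)\}$, so again $\gamma=\gamma'$. Also $\mu=1$ exactly when $0$ minimizes $\varphi_\mu$, so $\mu=1$ if and only if $\mu'=1$.

Suppose $\mu<\mu'$. Two cases remain.

*Case 1: $\mu>1$.* For $t'$ slightly below $\gamma$, we have $\varphi_\mu(t')=\varphi_{\mu'}(t')=-\epsilon$ for a small $\epsilon>0$. Choose $t$ with $(\mu-1)t<\epsilon<(\mu'-1)t$. For small $\epsilon$,
$$\varphi_\mu(t)>-\epsilon>\varphi_{\mu'}(t).$$
The two models then disagree on large truncations of the slab.

*Case 2: $\mu\le1$, and some $w\notin\mathbb Ru$ belongs to both $\mathcal W$ and $\mathcal W'$.* Let $C=\{0\le u\le m,\ w\le0\}$, with $\lambda(m-1)>\mu$. Take $p$ with $w(p)=0$ and $u(p)=1-\mu$. Take $q=e+sx$, where $x\in K$ and $w(x)<0$.

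In every truncation containing both points, $U(q)\ge1-\mu=U(p)=U'(p)$. But as $s\to\infty$,
$$U'_C(q)\to1-\min\{\lambda(m-1),\mu'\}<1-\mu.$$
Again the models disagree. Hence $\mu=\mu'$ and $\mathcal W=\mathcal W'$.

**Part 2.** By Part 1, the canonical $\gamma$ is unique, and it is the smallest weight in any representation. Section A.1 shows that Bounded Sacrifice holds with this constant. If $\mathcal V$ is not contrarian, Section A.2 turns any valid constant $\gamma_0$ into a representation with weight at most $\gamma_0$. ∎

## C Proof of Theorem 4.11

### C.1 Necessity

If $\mathcal V$ is convex, so is $\mathcal W$. Let $A_i=\operatorname{co}N_i-q$ and $A=A_1\cup A_2$. Sion's (1958) minimax theorem permits interchanging the extrema of a continuous bilinear function over two convex sets, one of them compact. As in ELR's argument, it gives
$$R(A)=\max_{y\in A}\inf_{w\in\mathcal W}w(y).$$

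A maximizer lies in some $A_i$, and then $R(A_i)=R(A)$. Passing from $N_i$ to $N_1\cup N_2$ leaves the utility of $q$ unchanged and weakly lowers all others.

### C.2 Sufficiency

If $c$ is classical, take $\mathcal V=\{u\}$. Otherwise take a canonical, non-contrarian representation. If $\mathcal W$ is convex, take $\mathcal V=\mathcal W/\lambda$. We show that No Synergy fails if $\mathcal W$ is not convex.

**Choosing a gap.** Take $v_1,v_2\in\mathcal W$ and $w\in[v_1,v_2]\setminus\mathcal W$. We may arrange one of two cases:

- **(a)** $v_1,v_2\notin\mathbb Ru$, and either $w\in\mathbb Ru$ or some $x\in K$ has $v_1(x)<0$ and $v_2(x)<0$.
- **(b)** $v_1$ is a positive multiple of $u$, $v_2\notin\mathbb Ru$, and $av_1+bv_2\in\mathcal W$ with $a,b\ge0$ implies $a+b\ge1$.

To see this, note that $\mathcal W\cap\mathbb Ru=[\lambda,\infty)u$, so the endpoints are not both in $\mathbb Ru$. If neither is, and no $x$ as in (a) exists, the segment crosses $\mathbb Ru$ at some $w_0$. If $w_0\notin\mathcal W$, take $w=w_0$. Otherwise shorten the segment to end at $w_0$.

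It remains to treat $v_1\in\mathbb R_+u$. Consider pairs in the compact set $\mathcal W\cap\operatorname{co}\{0,v_1,v_2\}$ whose segment meets the ray through $w$. Choose a pair whose meeting point is nearest to $0$, and rename the three points $v_1,v_2,w$. The new $w$ is not in $\mathcal W$, because the old one is a multiple of it by a factor of at least one. Minimality gives the inequality in (b). If one new endpoint is a multiple of $u$, we are in case (b). Otherwise their restrictions to $K$ are positively proportional, and we are in case (a).

**The menus.** In case (a), let $C=\{w\le1,\ u\le\alpha\}$. Since $w\notin\mathcal W$, Lemma B.1 gives $R(C)>1$ for large $\alpha$.

In case (b), let $C=\{w\le1,\ v_1\le1+\epsilon,\ v_2\le1+\epsilon\}$ for small $\epsilon>0$. Take $o$ with $v_1(o)=v_2(o)=1$. Any $w'\in\mathcal W$ bounded above on $C$ has the form $av_1+bv_2$ with $a,b\ge0$. So $h_C(w')\ge w'(o)=a+b\ge1$. Near $o$, the set $C$ coincides with $\{w\le1\}$, so $h_C(w')=1$ would force $w'=w$. Hence $R(C)>1$ here too.

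In both cases, put $C_i=C\cap\{v_i\le1\}$. Then $C=C_1\cup C_2$, and $U(0)\ge-1$ in every truncation of $C_i$.

**The comparison lotteries.** Suppose $v_i\notin\mathbb Ru$. There is $x\in K$ along which $v_i$ strictly decreases, as does each functional defining $C$ that is not a multiple of $u$. Let $\bar\alpha=\max_Cu$. Since $1<R(C)\le\lambda\bar\alpha$, we can choose $t\in(0,\bar\alpha)$ with
$$-R(C)<t-\lambda(\bar\alpha-t)<-1.$$
By Lemma B.1, and because $\mathcal W$ is not contrarian, both $U_C(te+sx)$ and $U_{C_i}(te+sx)$ tend to the middle expression as $s\to\infty$. Take $p_i=te+sx$ with $s$ large.

The only other possibility is $i=1$ in case (b). Take $p_1$ with $u(p_1)=-1$ and $v_2(p_1)=1+\epsilon$. For small $\epsilon$, this point lies in $C_1$. It maximizes $v_2$ on $C$, so its total utility is $-1$ in every truncation of $C$ or $C_1$ that contains it.

Now truncate $C,C_1,C_2$ by one large cube, obtaining polytopes $P=P_1\cup P_2$. For both $i$,
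$$U_{P_i}(0)\ge U_{P_i}(p_i)\qquad\text{and}\qquad U_P(0)<U_P(p_i).$$
Let $M_i=\{0,p_i\}$, and let $N_i$ consist of $M_i$ and the vertices of $P_i$. After rescaling into the simplex, these problems violate No Synergy. ∎
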